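\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\z}{\mathbf z}
\newcommand{\m}{\mathfrak m}
\newcommand{\USp}{U\!Sp}
\DeclareMathOperator{\sgn}{sgn}

\title[Weighted densities for every exponent]{Weighted $n$-level densities of families of $L$-functions for every non-negative exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the low-lying zeros of a family of $L$-functions in which each member is weighted by a power of its central value. Assuming the Riemann Hypothesis and the ratio conjecture, Fazzari computed the one-level density of three such families for the first few integer exponents, and conjectured a formula for all of them. Under the same hypotheses we prove his conjecture for these families, including its error term. We then determine all the weighted $n$-level densities for every real exponent $k\geq0$. They are given by Bessel kernels.
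\end{abstract}

\maketitle

\section{Weighted densities of low-lying zeros}

Throughout, $\mathcal F$ is one of the following families, and we assume the Riemann Hypothesis (RH) for its members.
\[
\begin{array}{c|c|c|c|c}
\mathcal F& L(s)&\text{symmetry type }G&\ell&V\\ \hline
\boldsymbol\zeta&\zeta(s+it)&U&\log X&|L(\frac12)|^2\\
\boldsymbol L_\chi&L(s,\chi_d)&\USp&\log X&L(\frac12)\\
\boldsymbol L_{\Delta,\chi}&L_\Delta(s,\chi_d)&SO^+&2\log X&L(\frac12)
\end{array}
\]
Here $\Delta$ is the discriminant modular form, and RH gives $V\geq0$. We write $\E$ for the mean over $t\in[X,2X]$, or over the fundamental discriminants $1<d\leq X$.

Write the non-trivial zeros of $L$, with multiplicity, as $\frac12+2\pi ix_j/\ell$. In the two quadratic families we index them by $j\neq0$, with $x_{-j}=-x_j$. For $f:\R^n\to\R$ and $k\geq0$, the weighted $n$-level density is
\[
\mathcal D_k^{\mathcal F}(f)=\frac{\E[V^kN_f]}{\E[V^k]},\qquad N_f=\sum f(x_{j_1},\dots,x_{j_n}).
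\]
The indices in the sum are distinct, and in the quadratic families they have distinct absolute values. For $n=1$ the sum runs over all the zeros.

For $k=0$ these are the densities of Katz and Sarnak, which were derived from the ratio conjecture in \cite{CS1,CS2,MS}. Fazzari \cite{F} studied $n=1$ and integer $k$. Assuming the ratio conjecture, he proved
\begin{equation}\label{faz}
\mathcal D_k^{\mathcal F}(f)=\int_\R f(x)W_G^k(x)\,dx+O\Big(\frac1{\log X}\Big)
\end{equation}
with explicit kernels $W_G^k$, for $k\leq2$ if $G=U$ and for $k\leq4$ otherwise. Each exponent needed its own computation. His Conjecture 2.1 predicts \eqref{faz}, and a formula for $W^k_G$, for all $k\in\mathbb N$.

Other work avoids the ratio conjecture for small $k$. Bettin and Fazzari \cite{BF} proved a smoothed form of \eqref{faz} for $\boldsymbol\zeta$ when $k=1$, and when $k=2$ if $\widehat f$ is supported in $(-\frac12,\frac12)$. Unitary families with $k=1$ are also treated in \cite{SS1,SS2,IS}, and newforms with $k=1$ in \cite{KR,Dillon}. Wei, Yang and Zhao \cite{WYZ} reached $k\leq3$ for Hilbert modular forms, with restricted support. We know of no published proof for a larger integer, or for a non-integer $k$, even under the ratio conjecture.

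\section{Statement of main results}

For $\nu\geq-\frac12$ consider the Bessel kernel
\[
K_\nu(x,y)=\pi^2\sqrt{|xy|}\int_0^1sJ_\nu(\pi s|x|)J_\nu(\pi s|y|)\,ds .
\]
For real $k\geq0$ we set
\[
K^k_{\USp}=K_{k+\frac12},\qquad K^k_{SO^+}=K_{k-\frac12},\qquad
K^k_U=\tfrac12\big(K_{k-\frac12}+\sgn(xy)K_{k+\frac12}\big),
\]
and $W_G^k(x)=K_G^k(x,x)$. By Theorem \ref{kernels} below, for integer $k$ these are the functions conjectured in \cite{F}. Our first result therefore proves that conjecture for the three families.

\begin{thm}\label{integer}
Assume RH and the ratio conjecture (Conjecture \ref{RC}) for ratios with one denominator. Let $f$ be even, real on the real line, holomorphic for $|\Im z|<2$, and $O(1/(1+|z|^2))$ for $|\Im z|\leq1$. Then \eqref{faz} holds for every integer $k\geq0$.

If $\mathcal F=\boldsymbol\zeta$ and $f(z)=e^{-z^2}$, the error in \eqref{faz} has exact order $1/\log X$ for every such $k$.
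\end{thm}

Our main theorem removes the restrictions $k\in\mathbb N$ and $n=1$, although its hypothesis involves integer powers only.

\begin{thm}\label{real}
Assume RH and Conjecture \ref{RC}. Let $n\geq1$, and let $f:\R^n\to\R$ be continuous with $f(x)\ll\prod_i(1+|x_i|)^{-1-\varepsilon}$ for some $\varepsilon>0$. Then, for every real $k\geq0$,
\begin{equation}\label{limit}
\lim_{X\to\infty}\mathcal D_k^{\mathcal F}(f)=\int_{\R^n}f(x)\det\big(K_G^k(x_i,x_j)\big)_{i,j\leq n}\,dx .
\end{equation}
\end{thm}

We obtain no rate of convergence in \eqref{limit}. For $k<0$ it is not known that $\E[V^k]$ is finite.

The difficulty in Theorem \ref{real} is that $V^k$ is concentrated on a thin part of the family, which changes with $k$. We replace $V^k$ by a weight $w$ built from short Dirichlet polynomials, for which the ratio conjecture determines the local statistics. We then show that $V^k/w$ has bounded moments and is essentially a functional of $L(\frac12+\frac z\ell)/L(\frac12+\frac1\ell)$. The approximation of $L^k$ by its truncated Dirichlet series just to the right of the critical line is an idea of Heath-Brown \cite{HB}. The use of such a ratio as a random holomorphic function comes from Chhaibi, Najnudel and Nikeghbali \cite{CNN}; see also Rodgers \cite{R}.

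Both proofs compare the family with its \emph{matrix model}. Here $\E$ is the Haar mean over $A$ in $U(2N)$, $\USp(2N)$ or $SO(2N)$, and we put $\ell=2N$ and $X=e^\ell$. The role of $L(\frac12+u)$ is played by $\det(I-e^{-u}A)$. Thus the $x_j$ are all the real $x$ for which $e^{2\pi ix/\ell}$ is an eigenvalue.

\begin{prop}\label{rmt}
In the matrix model, \eqref{limit} holds unconditionally.
\end{prop}

This is essentially known; see Bourgade, Nikeghbali and Rouault \cite{BNR}, and Hughes \cite{H} for $G=U$ and $n=1$. We include a proof in our normalization. We also use the theorem of Keating and Snaith \cite{KS1,KS2} that, in the matrix model and for real $k\geq0$,
\begin{equation}\label{KS}
\E[V^k]\asymp\ell^h,\qquad h=k^2,\ \tfrac12k(k+1),\ \tfrac12k(k-1)\quad\text{for }G=U,\ \USp,\ SO^+ .
\end{equation}

\subsection{Explicit formulae for $W_G^k$}
The next result establishes the formulae predicted in \cite[Conjectures 2.1 and 2.2]{F}. For $G=U$, the conjectured kernel was matched with Hughes's Bessel formula in the appendix of \cite{BF}.

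\begin{thm}\label{kernels}
For real $k\geq0$ we have $W^{k+1}_{SO^+}=W^k_{\USp}$ and $W^k_U=\frac12(W^k_{\USp}+W^k_{SO^+})$. As $x\to0$,
\[
K_\nu(x,x)\sim\frac{\pi(\pi|x|/2)^{2\nu+1}}{\Gamma(\nu+1)\Gamma(\nu+2)} .
\]
For integer $k\geq0$ we have $\widehat W^k_{\USp}(y)=\delta_0(y)+P(|y|)\chi_{[-1,1]}(y)$, where
\[
P(y)=-\frac{2k+1}2-\sum_{j=1}^k\frac{(-1)^jj}{2j-1}\binom kj\binom{k+j}jy^{2j-1}.
\]
\end{thm}

Proposition \ref{rmt} and Theorem \ref{kernels} are proved in Section \ref{last}, independently of Sections 3--5.

\section{The ratio conjecture}

We treat a family and its matrix model together, and $X$ is always large. The letters $c$ and $C$ denote small and large positive constants, independent of $X$.

\subsection{Standard estimates}
Put $\Lambda(z)=L(\frac12+\frac z\ell)$, $\Lambda^+=\Lambda$ and $\Lambda^-(z)=\overline{\Lambda(\bar z)}$. Write the functional equation as $\Lambda^\pm(z)=\X^\pm(z)\Lambda^\mp(-z)$. The Hadamard product gives, in families and models,
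\begin{equation}\label{had}
\Re\frac{\Lambda'}\Lambda(\sigma+iv)=\sum_j\frac\sigma{\sigma^2+(v-2\pi x_j)^2}+O\Big(\frac{\log(X+|v|)}\ell\Big)\qquad(|\sigma|\leq2),
\end{equation}
and
\begin{equation}\label{triv}
\frac{\Lambda'}\Lambda(1+iv)\ll\log(X+|v|).
\end{equation}
In a family we also have, for any fixed $\sigma_0>0$,
\begin{equation}\label{point}
|\Lambda(\sigma+iv)|^{\pm1}\leq(X+|v|)^C\qquad(\sigma\geq\sigma_0).
\end{equation}
For $\boldsymbol\zeta$ and the upper sign we exclude the unit disc around the pole. To see the lower bound, put $q=X+|\tau|$ and let $\gamma$ run over the ordinates of the zeros. For $0<u\leq1$, away from the pole,
\[
\log|L(\tfrac12+u+i\tau)|=\sum_{|\gamma-\tau|\leq1}\log|u+i(\tau-\gamma)|+O(\log q).
\]
By Littlewood's bound (see \cite{CCM} for general $L$-functions), each interval of length $1/\log\log q$ contains $O(\log q/\log\log q)$ of these $\gamma$. So the sum is at least $-C\log q$ when $u\gg1/\log q$.

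\subsection{The conjecture}
Write $L(s)=\prod_pL_p(\omega(p)p^{-s})$, where $\omega(n)$ is $n^{-it}$ or $\chi_d(n)$. Here $L_p(x)=(1-x)^{-1}$, except that for $\Delta$ we have $L_p(x)=(1-\tau^*(p)x+x^2)^{-1}$ with $\tau^*(n)=\tau(n)n^{-11/2}$.

Let $\omega_p^+$ be a random variable, uniform on the unit circle if $G=U$. Otherwise let it be $1$ or $-1$ with probability $\frac p{2(p+1)}$ each, and $0$ with probability $\frac1{p+1}$. Let $\omega_p^-$ be its conjugate, and let $\mathbf E$ denote the expectation.

A \emph{ratio} is a product
\[
R(\z)=\prod_{j=1}^r\Lambda^{e_j}(z_j)^{m_j},\qquad e_j\in\{+,-\},\quad m_j\in\{1,-1\}.
\]
We call $e_j$ the \emph{type} of the $j$-th factor. Let $\rho(m)$ be $0$, $\frac12m(m+1)$, $\frac12m(m-1)$ for $G=U,\USp,SO^+$. For a function $\mathfrak z$ put
\[
Y[\mathfrak z](\z)=\prod_{i<j}\mathfrak z(z_i+z_j)^{m_im_j}\prod_j\mathfrak z(2z_j)^{\rho(m_j)},
\]
where for $G=U$ only the pairs with $e_i\neq e_j$ are included. We abbreviate $Y=Y[1/z]$. In the matrix model let $D=Y[(1-e^{-z/\ell})^{-1}]$. In a family let $D$ be the continuation from $\Re z_j>0$ of
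\begin{equation}\label{D}
D(\z)=\prod_p\mathbf E\prod_jL_p\big(\omega_p^{e_j}p^{-1/2-z_j/\ell}\big)^{m_j}.
\end{equation}

A \emph{swap} is a set $S$ of indices of numerators. If $G=U$, it must contain equally many of each type. We obtain $D_S$ and $Y_S$ from $D$ and $Y$ by replacing $(e_j,z_j)$ with $(-e_j,-z_j)$ for $j\in S$. We also put $z_S=\sum_{j\in S}z_j$ and $\X_S=\E\prod_{j\in S}\X^{e_j}(z_j)$.

\begin{conj}[Conrey, Farmer and Zirnbauer \cite{CFZ}]\label{RC}
There is $\eta>0$ such that, for every ratio and every $C>1$,
\begin{equation}\label{ratios}
\E[R(\z)]=\sum_S\X_SD_S(\z)+O(X^{-\eta}).
\end{equation}
This holds uniformly at the points where the terms are regular, $|\Re z_j|\leq C$, $|\Im z_j|\leq X^\eta$, and $\Re z_j\geq1/C$ for the denominators. The implied constant may depend on the ratio and on $C$.
\end{conj}

This is weaker than the form used in \cite{F}, where the saving is $X^{-1/2+\varepsilon}$ and the shifts reach height $X^{1-\varepsilon}$. In the matrix model $\X_S=e^{-z_S}$, and \eqref{ratios} is an exact identity whenever $\ell>r$ and the denominators have $\Re z_j>0$ \cite[Theorems 4.1--4.3]{CFZ}.

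\subsection{The main terms}
In $D$ and $Y$ we shall also allow factors with a real exponent $m_j=\kappa$. These are never swapped, and all the sums $z_i+z_j$ in which they occur will have positive real part. For such a factor, $L_p^\kappa$ is replaced in \eqref{D} by its Taylor polynomial $F_p$ of a fixed degree $Q\geq2$.

Put $u_j=z_j/\ell$ and expand the local means in \eqref{D} to second order. For $\Re u_j\geq-\frac18$ the error is $O(p^{-3/2})$. The coefficients of $p^{-1-u_i-u_j}$ and $p^{-1-2u_j}$ are the exponents in $Y[\mathfrak z]$. For $\Delta$ one must add $m_im_j\tau^*(p^2)$ and $\frac12m_j(m_j+1)\tau^*(p^2)$ respectively. Hence $D$ is the product of
\begin{itemize}
\item $Y[\zeta(1+z/\ell)]$;
\item an Euler product that is absolutely convergent and bounded for $\Re u_j\geq-\frac18$;
\item for $\Delta$, powers of $L(1+u_i+u_j,\mathrm{sym}^2\Delta)$ with $i\leq j$.
\end{itemize}
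So in families and models
\begin{equation}\label{H}
D(\z)=\ell^h\,Y(\z)H(\z/\ell),
\end{equation}
where $Y$ is homogeneous of degree $-h$, and $H$ is holomorphic near $0$ and independent of $X$. Neither $h$ nor $H(0)$ changes under a swap, or when a numerator is cancelled against a denominator of the same type. In the model $H(0)=1$. In a family $H(0)>0$ if the local means are positive at $\z=0$, as they are whenever $H(0)$ is used below.

We decrease $\eta$ so that $\eta\leq\frac12$, and so that the points $s=1+z/\ell$ with $\Re z\geq-6$ and $|\Im z|\leq2X^\eta$ lie well inside the classical zero-free regions of $\zeta(s)$ and $L(s,\mathrm{sym}^2\Delta)$ \cite[Chapter 5]{IK}. There these functions and their reciprocals are $O(\log^C(3+|s|))$ outside a fixed neighbourhood of $s=1$.

Finally, for bounded real parts, Stirling's formula gives $\X_S\ll1$ when $|\Im z_j|\leq X^\eta$, and
\begin{equation}\label{X}
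\X_S=e^{-z_S}+O\Big(\ell^{-1}\Big(1+\sum_{j\in S}|z_j|\Big)\Big)\qquad(|z_j|\leq c\ell).
\end{equation}
For the quadratic families this uses $\E\log(X/d)\ll1$.

\section{Proof of Theorem \ref{integer}}

\subsection{The weighted logarithmic derivative}
Take the ratio
\[
R=\frac{\Lambda(z_0)}{\Lambda(z)}\prod_{j=1}^r\Lambda^{e_j}(z_j).
\]
If $G=U$, we take $r=2k$, with $k$ factors of each type in the product. Otherwise we take $r=k$. The product equals $V^k$ when $z_1=\dots=z_r=0$, and $h$ is as in \eqref{KS}. Put $H_0=H(0)$. We place the variables at
\[
z=1+iv,\qquad|z_0-z|\leq\tfrac14,\qquad|z_j|=\frac j{4r}\quad(1\leq j\leq r).
\]

The linear factors of $Y_S$ that involve only $z_1,\dots,z_r$ have size $\asymp1$. The others have size $\asymp|z|$, except for $z-z_0$, which occurs (once, in the numerator) exactly when $0\in S$. The total degree of the factors involving $z_0$ or $z$ is $-1$ if $G=U$ and $0\in S$, and $0$ otherwise. Therefore, at $z_0=z$,
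\[
Y_S\ll1,\qquad\partial_{z_0}Y_S\ll1/|z|,\qquad Y_S=0\ \text{ if }0\in S.
\]
If $0\notin S$, then $\X_S$ does not depend on $z_0$. Thus \eqref{H} and \eqref{X} give, at $z_0=z$ and for $|v|\leq c\ell$,
\[
\partial_{z_0}(\X_SD_S)=H_0\ell^h\big(e^{-z_S}\partial_{z_0}Y_S+O(1/\ell)\big).
\]
In a family, if $c\ell\leq|v|\leq\ell^2$, the factors of $D_S$ involving $z_0$ or $z$ are $O(\log^C(2+|v|/\ell))$ on the whole disc. The remaining factors contribute $O(\ell^h)$.

Now take $z_0=z=1$ in \eqref{ratios} and average $z_1,\dots,z_r$ over their circles. The mean value property gives
\begin{equation}\label{moment}
\E[V^k]=H_0\ell^h\big(\m_0+O(1/\ell)\big),
\end{equation}
where $\m_0$ depends only on $G$ and $k$. This holds in the model too, so $\m_0>0$ by \eqref{KS}.

Next we differentiate \eqref{ratios} at $z_0=z$, using Cauchy's formula for the error term, and average again. We obtain
\begin{equation}\label{logder}
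\frac1{\E[V^k]}\E\Big[V^k\frac{\Lambda'}\Lambda(1+iv)\Big]=\m(1+iv)+E(v).
\end{equation}
Here $\m(z)\ll1/|z|$ is the average of $\m_0^{-1}\sum_Se^{-z_S}\partial_{z_0}Y_S$, so it depends only on $G$ and $k$. The error satisfies
\[
E(v)\ll\begin{cases}1/\ell&\text{if }|v|\leq c\ell,\\ \log^C(2+|v|/\ell)&\text{if }c\ell\leq|v|\leq\ell^2,\\ \log(X+|v|)&\text{always, by \eqref{triv}.}\end{cases}
\]
Hence $\int_\R|E(v)|(1+v^2)^{-1}dv\ll1/\ell$. The first and third bounds also hold in the model.

\subsection{The sum over the zeros}
Integrate $f(z/2\pi i)\Lambda'/\Lambda(z)$ along $\Re z=\pm1$, and use the functional equation on the left line. This gives
\begin{equation}\label{contour}
N_f=\frac1\pi\Re\int_\R f\Big(\frac{v-i}{2\pi}\Big)\frac{\Lambda'}\Lambda(1+iv)\,dv-\frac1{2\pi}\int_\R f\Big(\frac v{2\pi}\Big)\frac{(\X^+)'}{\X^+}(iv)\,dv .
\end{equation}
We have $-(\X^+)'/\X^+(iv)=1+O(\ell^{-1}\log(2+|v|))$, with a further error $O(\ell^{-1}\log(X/d))$ in the quadratic families. The latter has weighted mean $O(1/\ell)$, because \eqref{moment} gives
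\[
\sum_{d\leq X}V^k\log\frac Xd=\int_1^X\sum_{d\leq y}V^k\,\frac{dy}y\ll X\ell^h .
\]
Therefore $\mathcal D_k^{\mathcal F}(f)=I(f)+O(1/\ell)$, where
\[
I(f)=\int_\R f(x)\,dx+\frac1\pi\Re\int_\R f\Big(\frac{v-i}{2\pi}\Big)\m(1+iv)\,dv .
\]

To identify $I(f)$, apply \eqref{logder} and \eqref{contour} in the matrix model to $f_\varepsilon(z)=f(z)e^{-\varepsilon z^2}$. The range $|v|>c\ell$ is now negligible, so the weighted density tends to $I(f_\varepsilon)$. Proposition \ref{rmt} shows that $I(f_\varepsilon)=\int f_\varepsilon W_G^k$. Since $\m$ and $W_G^k$ are bounded, we may let $\varepsilon\to0$. This proves \eqref{faz}.

\subsection{Optimality of the error term}
Let $\mathcal F=\boldsymbol\zeta$ and $f(z)=e^{-z^2}$. The function $H$ is symmetric in the numerators of each type. When $z_0=z$ it does not depend on their common value, and it is then symmetric in the two types. Hence
\[
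H(\mathbf u)=H_0\exp\Big(b_k\sum m_ju_j\Big)+O(|\mathbf u|^2)
\]
for one real constant $b_k$, the sum being over all the factors of $R$. For $|v|\leq c\ell$ we also have $\X_S=\exp(-(1+c_0/\ell)z_S)+O(|z|^2/\ell^2)$, where $c_0=\int_1^2\log\frac y{2\pi}\,dy=-1.45\ldots$. With $\lambda=1+(c_0+2b_k)/\ell$, this gives
\[
e^{-b_k\sum m_jz_j/\ell}\,\E[R]=H_0(\lambda\ell)^h\Big(\sum_Se^{-\lambda z_S}Y_S(\lambda\z)+O(|z|^2/\ell^2)\Big).
\]
Dilating the circles by $\lambda$ crosses no pole. So the left side of \eqref{logder} equals $b_k/\ell+\lambda\m(\lambda z)+O(|z|^2/\ell^2)$.

Sum \eqref{moment} over dyadic intervals and integrate by parts. This shows that the weighted mean of $\log(t/2\pi)$ is $\ell+c_0+O(1/\ell)$. Now \eqref{contour} gives $\mathcal D_k^{\boldsymbol\zeta}(f)=I(f(\cdot/\lambda))+O(\ell^{-2})$, that is,
\[
\mathcal D_k^{\boldsymbol\zeta}(f)=\int_\R fW_U^k+\frac{c_0+2b_k}\ell\int_\R2x^2e^{-x^2}W_U^k(x)\,dx+O(\ell^{-2}).
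\]

It remains to check that $c_0+2b_k\neq0$. For $k=0$ we have $b_0=0$. For $k\geq1$ set all the variables equal to $u$. Then $H=(2u\zeta(1+2u))^{k^2}\prod_p\Xi(p^{-1-2u})$, where
\[
\Xi(y)=(1-y)^{k^2}\sum_{j\geq0}\binom{k+j-1}j^2y^j .
\]
The inequality $(k+j)^2\leq(k^2+j)(j+1)$ shows that the Taylor coefficients of $(1-y)^{1-k^2}\Xi'(y)$ are non-positive. Hence $b_k\geq k\gamma_0$, where $\gamma_0=0.577\ldots$ is Euler's constant, with equality for $k=1$. So $c_0+2b_k$ is negative for $k\leq1$ and positive for $k\geq2$. \qed

\section{Proof of Theorem \ref{real}}

\subsection{An auxiliary weight}
Let $\kappa=k$ if $G=U$ and $\kappa=k/2$ otherwise, so that $V^k=|\Lambda(0)|^{2\kappa}$. Fix a large integer $Q$; all constants may depend on it. In a family put
\[
g(z)=\prod_pF_p\big(\omega(p)p^{-1/2-z/\ell}\big)=\sum_{n\geq1}\frac{b(n)\omega(n)}{n^{1/2+z/\ell}}=\Lambda(z)^\kappa B(z).
\]
The functions $L_p^{\pm\kappa}$ are bounded on $|x|\leq0.9$ uniformly in $p$, by Deligne's bound in the case of $\Delta$. So $F_p/L_p^\kappa=1+O((|x|/0.9)^{Q+1})$ for $|x|\leq2^{-2/5}$, uniformly in $Q$. Therefore $B$ is holomorphic for $\Re z>-\ell/10$, and there
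\begin{equation}\label{B}
|B(z)-1|\leq\varepsilon_Q\leq\tfrac12,\qquad\text{where }\varepsilon_Q\to0\text{ as }Q\to\infty .
\end{equation}
By Cauchy's estimate, $B'\ll1/\ell$ for $\Re z\geq0$.

By RH, $g$ continues to $\Re z>0$. For $\boldsymbol\zeta$ we must cut this half-plane horizontally, from the pole to the imaginary axis. In the matrix model we take $g=\Lambda^\kappa$ and $B=1$. In either case $g(z)=\sum_yg_ye^{-yz}$ for large $\Re z$, where $y$ runs over the numbers $(\log n)/\ell$ or $n/\ell$.

Let $\theta=\eta/240$. Fix a smooth real function $\phi$, supported in $[-\theta/3,4\theta]$ and equal to $1$ on $[0,2\theta]$. For integers $a\geq2$ put $M_a=\sum_yg_y\phi(y)e^{-ay}$. Our weight is
\[
w=\sum_{a\geq2}e^{-\theta a}|M_a|^2=\sum_{y,y'}g_y\overline{g_{y'}}\,\Psi(y,y'),
\]
where $\Psi(y,y')=\phi(y)\phi(y')\sum_{a\geq2}e^{-a(\theta+y+y')}$. The function $\Psi$ is smooth and compactly supported. So $\widetilde\Psi(s,s')=\iint\Psi(y,y')e^{sy+s'y'}dy\,dy'$ decays rapidly on vertical lines.

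\subsection{Ratios under the weight}
Given a ratio, let $D_S(s,s',\z)$ be obtained from $D_S$ by adding two factors with exponent $\kappa$, types $+$ and $-$, and variables $s$ and $s'$.

\begin{lemma}\label{twist}
Let the $z_j$ have fixed distinct real parts in $(0,3)$, and let $|\Im z_j|\leq X^\eta$. Then
\[
\E[wR(\z)]=\frac1{(2\pi i)^2}\int_{(4)}\int_{(4)}\widetilde\Psi(s,s')\sum_S\X_SD_S(s,s',\z)\,ds\,ds'+O(X^{-\eta/2}).
\]
In the matrix model this holds with no error term and for all $\Im z_j$.
\end{lemma}

\begin{proof}
\emph{Families.} Define $\mathcal M(m,n)$ by inserting $(\omega_p^+)^{v_p(m)}(\omega_p^-)^{v_p(n)}$ into the local means in $\sum_S\X_SD_S(\z)$. This changes only the Euler factors with $p\mid mn$, so $\mathcal M(m,n)\ll\ell^C(mn)^\varepsilon$. For $\Re s,\Re s'\geq\ell$, expanding the Euler product gives
\[
\sum_S\X_SD_S(s,s',\z)=\sum_{m,n}\frac{b(m)b(n)\mathcal M(m,n)}{m^{1/2+s/\ell}n^{1/2+s'/\ell}} .
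\]
The left side is holomorphic and $O(\ell^C)$ for $\Re s,\Re s'\geq4$. Shift the lines to the right and apply Mellin inversion. We find that the main term of the lemma is $w$ with each $\omega(m)\overline{\omega(n)}$ replaced by $\mathcal M(m,n)$.

Put $Z=e^{4\theta\ell}\leq X^{\eta/30}$. It suffices to prove that
\begin{equation}\label{single}
\E\big[\omega(m)\overline{\omega(n)}R\big]-\mathcal M(m,n)\ll(mn)^6X^{-\eta}
\end{equation}
when $m,n\leq Z$ and $b(m)b(n)\neq0$. Indeed, the total error is then $O(Z^{14}X^{-\eta})$.

Write $1/L(s)=\sum\mu_L(n)\omega(n)n^{-s}$. No prime divides $m$ or $n$ to a power above $Q$. We can therefore factor $m=n_1\cdots n_Q$ and $n=n_{Q+1}\cdots n_{2Q}$ with all $\mu_L(n_i)\neq0$. For $\Delta$ this needs a comment when $\tau(p)=0$. In that case $L_p$ is even, so $p$ occurs to an even power, and we use $\mu_L(p^2)=1$. Since $\tau(p)$ is an integer, we always have $|\mu_L(n_i)|\geq n_i^{-11/2}$.

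Let $\beta$ be smooth and supported in $(-\frac12,\frac12)$, with $\beta(0)=1$. Put
\[
\mathcal K_i(s)=\int_\R\beta\big(Z(\ell y-\log n_i)\big)e^{sy}\,dy .
\]
For a positive integer $n'$, the integral $\frac1{2\pi i}\int\mathcal K_i(s)(n')^{-s/\ell}ds$ along any vertical line is $1$ if $n'=n_i$, and $0$ otherwise. On $\Re s=4$ we have $\mathcal K_i(s)\ll(Z\ell)^{-1}(1+|s|/Z\ell)^{-\alpha}$ for every $\alpha$.

Apply \eqref{ratios} to
\[
R(\z)\prod_{i\leq Q}\Lambda^+(s_i)^{-1}\prod_{Q<i\leq2Q}\Lambda^-(s_i)^{-1},
\]
and integrate against $\prod_i\mathcal K_i(s_i)\,ds_i/2\pi i$ along $\Re s_i=4$. The error term contributes $O(X^{-\eta})$. The region where some $|\Im s_i|>X^\eta$ is negligible, by \eqref{point} and the bound $O(\ell^C)$ for the main term.

Denominators are never swapped. So on both sides we may move the lines to $\Re s_i=\ell$ and expand in Dirichlet series, as above. The two integrals equal $(mn)^{-1/2}\prod_i\mu_L(n_i)$ times the two terms on the left of \eqref{single}. This proves \eqref{single}.

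\emph{Models.} Put $x=e^{-s/\ell}$ and $x'=e^{-s'/\ell}$. The functions
\[
\E\big[\det(I-xA)^\kappa\det(I-x'A^{-1})^\kappa R\big]\qquad\text{and}\qquad\sum_S\X_SD_S(s,s',\z)
\]
are power series in $x,x'$, convergent for $\Re s,\Re s'>3$. By Mellin inversion and the support of $\Psi$, it suffices to show that they agree in total degree less than $\ell-r$. Their coefficients are polynomials in $\kappa$, so we may assume that $\kappa$ is a positive integer.

Apply the exact formula \eqref{ratios} with $2\kappa$ extra numerators $\det(I-\epsilon x_iA^{\pm1})$, half of each type, where the $x_i$ are generic and $\epsilon\to0$. Each swapped extra numerator contributes $O(\epsilon^\ell)$ to $\X_S$. It contributes $O(\epsilon^{-r})$ to $D_S$, since only its pairings with denominators are unbounded. Hence such terms do not affect the Taylor coefficients of degree less than $\ell-r$. The other terms are holomorphic at the origin. They give the second power series when the variables of each type are made equal.
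\end{proof}

Let $h$ and $H_0=H(0)$ be as in \eqref{H} for the two factors with exponent $\kappa$ alone. Then $h$ is as in \eqref{KS}. Define a positive measure by
\[
\E_w[\,\cdot\,]=\frac{\E[w\,\cdot\,]}{H_0\ell^h},
\]
and let $\|\cdot\|_p$ denote its $L^p$ norms, $1\leq p<\infty$. Call a ratio \emph{balanced} if it has as many numerators as denominators of each type.

\begin{lemma}\label{balanced}
Let $R$ be balanced and let $\frac12\leq\Re z_j\leq2$. Then $\E_w[R(\z)]\ll(1+|\z|)^C$. As $X\to\infty$, it tends to a limit which is the same for a family and its matrix model.
\end{lemma}

\begin{proof}
First let $\z$ be as in Lemma \ref{twist}, and put $\Pi=1+|s|+|s'|+|\z|$. All the linear factors of $Y_S$ have real part bounded away from $0$. We have
\[
\X_SD_S(s,s',\z)=H_0\ell^h\big(e^{-z_S}Y_S(s,s',\z)+O(\Pi^C/\ell)\big).
\]
For $\Pi\leq c\ell$ this follows from \eqref{H} and \eqref{X}. For $\Pi>c\ell$ it follows from $\X_SD_S\ll\ell^C$. Lemma \ref{twist} now gives both claims on these lines. In a family, the bound extends to $|\z|>X^\eta$ by \eqref{point}, since $w\leq X^C$.

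For general $\z$, choose distinct numbers $\sigma_j\in(0,\frac12)$ and $\sigma_j'\in(2,3)$. Apply Cauchy's formula in each variable on the strip $\sigma_j\leq\Re z\leq\sigma_j'$, with kernel $e^{(z-z_j)^2}/(z-z_j)$. The claims follow from the first case and dominated convergence.
\end{proof}

Taking $R=1$ shows that the total mass of $\E_w$ converges. Put $\xi(z)=\Lambda(z)/\Lambda(1)$. Even powers of $|\xi(z)|^{\pm1}$ are balanced ratios, so
\begin{equation}\label{xi}
\|\xi(z)^{\pm1}\|_p\ll_p(1+|z|)^{C_p}\qquad(\tfrac12\leq\Re z\leq2).
\end{equation}

\subsection{A lower bound for the weight}

\begin{lemma}\label{dom}
We have $w>0$ for every member of the family or model. Moreover, $\||g(1)|^2/w\|_p\ll_p1$ for every $p$.
\end{lemma}

\begin{proof}
Let $\Phi(s)=-\int_0^\infty\phi'(y)e^{sy}dy$, so that $\Phi(0)=1$. By Mellin inversion, $M_a$ is the integral of $\frac1{2\pi i}g(z)\Phi(z-a)/(z-a)$ along a line far to the right. Moving the line gives
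\[
M_a=g(a)+\frac1{2\pi i}\int_{(1)}g(z)\frac{\Phi(z-a)}{z-a}\,dz .
\]
On $[0,\infty)$ the function $\phi'$ is supported in $[2\theta,4\theta]$. So the kernel at $z=1+iv$ is at most $e^{-2\theta a}\varpi(v)$ in absolute value, where $\varpi$ decays rapidly and does not depend on $a$.

For $\boldsymbol\zeta$ there is also a loop around the cut. It lies at height $\asymp X\ell$, so by \eqref{point} it contributes $O(e^{-2\theta a}X^{-\alpha}|g(1)|)$ for every $\alpha$. In all cases
\begin{equation}\label{approx}
|M_a-g(a)|\leq e^{-2\theta a}g^*,\qquad g^*:=|g(1)|+\int_\R|g(1+iv)|\varpi(v)\,dv .
\end{equation}

Put $\Upsilon_a=g^*/|g(a)|$. Since $g(a)\to1$ as $a\to\infty$, there is a least $a\geq2$ with $2e^{-2\theta a}\Upsilon_a\leq1$. For this $a$, \eqref{approx} gives $|M_a|\geq|g(a)|/2$. Hence $w>0$ and $(g^*)^2/w\leq4e^{\theta a}\Upsilon_a^2$. If $a\geq3$, minimality gives $1<2e^{-2\theta(a-1)}\Upsilon_{a-1}$. Thus, for every member,
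\begin{equation}\label{key}
\frac{|g(1)|^2}w\leq\frac{(g^*)^2}w\ll\Upsilon_2^2+\sum_{a\geq3}e^{-\theta a}\Upsilon_a^2\Upsilon_{a-1}.
\end{equation}

By \eqref{B} we have $\Upsilon_a\ll|\xi(a)|^{-\kappa}\big(1+\int|\xi(1+iv)|^\kappa\varpi(v)\,dv\big)$. The function $1/\xi$ is holomorphic for $\Re z\geq1$, with polynomial growth of bounded degree. So for every large integer $\alpha$,
\[
\frac1{\xi(a)}=\frac{a^\alpha}{2\pi i}\int_{(1)}\frac{dz}{\xi(z)z^\alpha(a-z)} .
\]
Choose $\alpha$ large in terms of $p$. Then \eqref{xi} and the inequalities of Minkowski and H\"older give $\|\Upsilon_a\|_p\ll_pa^{C_p}$. The lemma follows from \eqref{key}.
\end{proof}

\subsection{Convergence in law}
Let $\mathcal H$ be the set of holomorphic functions on $|\Re z|<2$ that take the value $1$ at $z=1$ and have only imaginary zeros. If $G\neq U$, we also require the zeros to be symmetric about $0$, with even multiplicity at $0$. We give $\mathcal H$ the topology of locally uniform convergence. By Hurwitz's theorem $\mathcal H$ is closed, and $N_f$ is continuous on $\mathcal H$ when $f$ is continuous with compact support.

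Let $\mathcal N(v)$ be the number of $j$ with $|2\pi x_j-v|\leq1$. Integrating \eqref{had} horizontally gives
\begin{equation}\label{mono}
|\xi(\sigma+iv)|\ll(2+|v|)|\xi(\sigma'+iv)|\qquad(|\sigma|\leq\sigma'\leq2)
\end{equation}
and $e^{2\mathcal N(v)/5}\ll(2+|v|)|\xi(2+iv)/\xi(1+iv)|$. The latter and \eqref{xi} show that $\E_w[e^{2\mathcal N(v)/5}]\ll(2+|v|)^C$. Hence
\begin{equation}\label{count}
\|\mathcal N(v)\|_p\ll_p\log(2+|v|).
\end{equation}

\begin{lemma}\label{law}
Under $\E_w$, the law of $\xi$ converges weakly to a finite measure on $\mathcal H$. The limit is the same for a family and its matrix model.
\end{lemma}

\begin{proof}
By \eqref{xi} and \eqref{mono}, $\E_w|\xi(z)|^2$ is bounded locally uniformly in the strip. The mean value inequality and Montel's theorem then give tightness.

By \eqref{mono}, the variables $\xi(\sigma)$ with $\frac12\leq\sigma\leq1$ are uniformly bounded. Their joint moments with their conjugates are means of balanced ratios. So Lemma \ref{balanced} determines their joint law under any subsequential limit, in the family or in the model. The values at rational $\sigma$ determine the Taylor coefficients at $1$, and hence generate the Borel sets of $\mathcal H$. All these limits therefore coincide.
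\end{proof}

\subsection{Conclusion of the proof}
Put $\Theta=w/|g(1)|^2$. Mellin inversion and a shift of contours give
\[
\Theta=\frac1{4\pi^2}\iint_{\R^2}\widetilde\Psi(1+iv,1-iv')\frac{g(1+iv)\overline{g(1+iv')}}{|g(1)|^2}\,dv\,dv'+O(1/X).
\]
The error accounts for the loops in the case of $\boldsymbol\zeta$. Let $\Theta_T(\xi)$ be the same integral over $[-T,T]^2$, with $\xi^\kappa$ in place of $g/g(1)$. This is a continuous function on $\mathcal H$. Since $g(1+iv)/g(1)=\xi(1+iv)^\kappa(1+O(|v|/\ell))$, the bound \eqref{xi} gives
\[
\lim_{T\to\infty}\limsup_{X\to\infty}\|\Theta-\Theta_T(\xi)\|_1=0 .
\]

Similarly, let $f_T$ be $f$ times a continuous cutoff with values in $[0,1]$ and compact support, equal to $1$ on $[-T,T]^n$. By \eqref{count}, H\"older's inequality and the decay of $f$, we have $\|N_f\|_p\ll_p1$. For the same reasons $\|N_f-N_{f_T}\|_1\to0$ as $T\to\infty$, uniformly in $X$.

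These approximations and Lemma \ref{law} show that $(\xi(0),\Theta,N_f)$ converges in law under $\E_w$, with the same limit for the family and its model. All moments of $\xi(0)$, $\Theta^{-1}$ and $N_f$ are bounded, by \eqref{xi}, \eqref{mono} and Lemma \ref{dom}. In particular, the limit of $\Theta$ is positive almost everywhere. Now
\[
w\,|\xi(0)|^{2\kappa}\,\Theta^{-1}=|B(1)|^2V^k .
\]
So, by uniform integrability, the limits
\[
\mathcal I_f=\lim_{X\to\infty}\frac{\E[|B(1)|^2V^kN_f]}{H_0\ell^h},\qquad
\mathcal I=\lim_{X\to\infty}\frac{\E[|B(1)|^2V^k]}{H_0\ell^h}
\]
exist and are the same for the family and its model.

In the model $B=1$ and $H_0=1$. Hence $\mathcal I>0$ by \eqref{KS}, and $\mathcal I_f/\mathcal I$ is the right side of \eqref{limit} by Proposition \ref{rmt}.

Return to the family. By linearity we may assume that $f\geq0$. By \eqref{B}, removing $|B(1)|^2$ from both means changes their quotient by a factor $1+O(\varepsilon_Q)$, with an absolute implied constant. Letting $X\to\infty$ and then $Q\to\infty$ proves \eqref{limit}. \qed

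\section{Proof of Proposition \ref{rmt} and Theorem \ref{kernels}}\label{last}

\subsection{Proof of Proposition \ref{rmt}}
For $a,b\geq-\frac12$ let
\[
\varphi_j^{a,b}(\vartheta)=c_j\big(\sin\tfrac\vartheta2\big)^{a+1/2}\big(\cos\tfrac\vartheta2\big)^{b+1/2}P_j^{(a,b)}(\cos\vartheta)
\]
be the orthonormal Jacobi functions on $[0,\pi]$, so that $c_j\sim\sqrt{2j}$. They are bounded uniformly in $j$ and $\vartheta$, and $\varphi_j^{a,b}(u/j)\to\sqrt uJ_a(u)$ locally uniformly \cite[Theorems 7.32.2 and 8.1.1]{Sz}. Hence the kernels
\begin{equation}\label{jac}
\frac\pi N\sum_{j<N}\varphi_j^{a,b}\Big(\frac{\pi x}N\Big)\varphi_j^{a,b}\Big(\frac{\pi y}N\Big)\qquad(0\leq x,y\leq N)
\end{equation}
are uniformly bounded and tend to $K_a(x,y)$.

For $\USp(2N)$ and $SO(2N)$ we have $V=\prod_{j\leq N}4\sin^2(\vartheta_j/2)$, where the $\vartheta_j$ are the eigenangles in $[0,\pi]$. By Weyl's integration formula, under the weight $V^k$ the points $N\vartheta_j/\pi$ form a determinantal process with kernel \eqref{jac}. The parameters $(a,b)$ are $(k+\frac12,\frac12)$ and $(k-\frac12,-\frac12)$ respectively.

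For $U(2N)$ the weighted eigenangles in $[-\pi,\pi]$ are also determinantal. Their kernel is the projection onto the span of the functions $|\sin\frac\vartheta2|^ke^{i(j+1/2)\vartheta}$ with $-N\leq j<N$. Splitting this space into even and odd functions gives the orthonormal basis
\[
\tfrac1{\sqrt2}\varphi_j^{k-1/2,\,1/2}(|\vartheta|),\qquad\tfrac1{\sqrt2}\sgn(\vartheta)\varphi_j^{k+1/2,\,-1/2}(|\vartheta|)\qquad(0\leq j<N).
\]
So the rescaled kernel is bounded and tends to $K_U^k$.

This proves \eqref{limit} for $f$ of compact support. Since the kernels are bounded and the set of the $x_j$ is periodic, the number of $x_j$ in any unit interval has uniformly bounded moments. The general case follows by truncating $f$. \qed

\subsection{Proof of Theorem \ref{kernels}}
The two relations are immediate from the definitions. The behaviour at $0$ follows from $J_\nu(u)\sim(u/2)^\nu/\Gamma(\nu+1)$.

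Let $\mathcal P_k$ be the Legendre polynomial, and put
\[
p(y)=\mathcal P_k(1-2y^2)=\sum_{j=0}^k(-1)^j\binom kj\binom{k+j}jy^{2j}.
\]
The addition theorem \cite[(10.60.2)]{DLMF} states that
\[
\frac{\sin2uy}{2uy}=\frac\pi{2u}\sum_{m\geq0}(2m+1)J_{m+1/2}(u)^2\,\mathcal P_m(1-2y^2).
\]
Orthogonality and an integration by parts give
\begin{align*}
\pi uJ_{k+1/2}(u)^2&=2u\int_0^1p(y)\sin(2uy)\,dy\\
&=1-(-1)^k\cos2u+\int_0^1p'(y)\cos(2uy)\,dy .
\end{align*}
Set $u=\pi s|x|$ and integrate over $0\leq s\leq1$. We get
\[
W_{\USp}^k(x)=1+2\int_0^1P(y)\cos(2\pi xy)\,dy,\qquad2P(y)=(-1)^{k+1}+\int_y^1\frac{p'(t)}t\,dt .
\]
Thus $P'(y)=-p'(y)/2y$, which gives the stated non-constant coefficients.

For the constant term, note that $p'(t)/t=-4\mathcal P_k'(1-2t^2)$. We have $\mathcal P_k'=\sum(2m+1)\mathcal P_m$, summed over $0\leq m<k$ with $k-m$ odd. The generating function of the Legendre polynomials gives $\int_0^1\mathcal P_m(1-2t^2)\,dt=1/(2m+1)$. Therefore
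\[
2P(0)=(-1)^{k+1}-4\lceil k/2\rceil=-(2k+1),
\]
as required. \qed

\end{document}
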